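\documentclass[a4paper,11pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\def \hh{\mathcal{I}}
\def \COP{\textrm{COP}}
\def \COPc{\textrm{COP}_c}
\def \Sp{\Delta S_{\textrm{pas}}}
\def \Sa{\Delta S_{\textrm{act}}}
\def \Scg{\Delta S_{\textrm{cg}}}

\begin{document}

\title{Cyclic active refrigerators with invisible activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidden active degrees of freedom allow a cyclic refrigerator to exceed the Carnot coefficient of performance, to act as a Maxwell's demon,
and to cool while it delivers work. These three phases have been attributed to an information theoretic term, which measures how activity
shifts the stationary distribution of the visible variable, and their performance has been bounded with a coarse-grained second law that contains this term.
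We show that no such shift is necessary and that this law does not hold in finite time. It already fails for the run-and-tumble particle
with which the three phases were introduced. With a four-state model, we realize all three phases with an information theoretic term that is exactly zero,
with cooling that survives the inclusion of the heat released by the fuel, and with a fuel efficiency arbitrarily close to one.
The three phases persist even if the activity is invisible, which means that for every frozen protocol the visible trajectories are
those of a Markov process in equilibrium. For any finite system with invisible activity, we prove a stronger second law,
which limits the fuel efficiency to $1/2$. We show that this constant is optimal in each of the three phases.
\end{abstract}

\section{Introduction}

Stochastic thermodynamics \cite{seif12} assigns heat, work, and entropy production to small systems far from equilibrium.
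Its basic inequalities refer to a complete Markovian description, whereas experiments typically resolve only some of the
relevant variables. It is therefore important to know which statements of the second law survive when part of the system is hidden
\cite{espo12,mehl12,kahl18,stra19}.

We consider this question for cyclic machines. A colloid in a trap with periodically varying stiffness and temperature is the
standard example of a small passive heat engine \cite{schm08,blic12}. If the colloid is immersed in a suspension of bacteria, its apparent
efficiency can exceed the Carnot value \cite{kris16}. Such active heat engines have been described with effective temperatures
\cite{holu20} and with explicit models for the consumption of fuel \cite{spec22,oh23}; see \cite{fodo21} for a review and \cite{li26,huan26}
for recent finite-time bounds.

A general approach is due to Datta, Pietzonka, and Barato \cite{datt22}. Starting from the excess entropy of Hatano and Sasa \cite{hata01},
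they obtained a second law with an information theoretic term that compares the stationary distribution of the active system with the
Boltzmann distribution. They also stated a coarse-grained version of this law, whose extra term $\hh$ only requires the stationary distribution of the visible variable.
Liu, Datta, and Barato \cite{liu26} used this version to introduce cyclic active refrigerators. They found three phases that passive systems do not have:
a refrigerator beyond the Carnot bound, a Maxwell's demon, and a hybrid of refrigerator and heat engine.
In their theory, each phase requires $\hh>0$, and $\hh$ limits the performance. The heat in this theory does not include the heat released by the fuel,
so it remained open whether the cold reservoir is really cooled in these phases.
More recently, the same second law has been applied to hybrid machines driven by shot noise, for which the position is Markovian \cite{maju26}, and an active
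bath has been shown to cool an inertial probe below the temperature of the solvent in a steady state \cite{bao26}.

There are reasons to expect more from hidden variables. Response relations built on the stationary distribution can fail for
a non-Markovian observable \cite{will17,engb23}, and the extension of the Hatano--Sasa relation to non-Markovian dynamics in \cite{garc12} relies on
an additional stability assumption. It is also known that a hidden current can leave the statistics of the visible trajectories unchanged \cite{taye26}.
To our knowledge, neither a counterexample to the coarse-grained law of \cite{datt22} nor a limit on the efficiency of machines powered by such invisible activity
has been given.

In this paper, we show that active refrigerators can operate beyond the bounds of \cite{liu26}, and we determine the actual limits.
First, the coarse-grained second law fails in finite time for the exactly solvable model of \cite{liu26}, which displays all three phases with $\hh\le 0$.
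Second, the condition $\hh=0$ implies no restriction on refrigeration beyond the standard second law. All three phases can be realized with $\hh=0$, real cooling,
and a fuel efficiency that approaches one. Third, these phases exist even if no observation of the visible variable at a frozen protocol can distinguish the system
from a passive one. Our main result is that the fuel efficiency of such a system is at most $1/2$ and that this bound is tight.

We proceed as follows. Sec. \ref{sec2} contains the framework and the second laws, and Sec. \ref{sec3} their consequences for refrigerators.
A run-and-tumble particle in a harmonic trap is analyzed in Sec. \ref{sec4}, and one on two sites in Sec. \ref{sec5}. Sec. \ref{sec6} has our conclusions.
The general inequalities are proved in \ref{app1}. The calculations for the two models are in \ref{app2} and \ref{app3}. All results are analytical.

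\section{Second law for cyclic active systems with hidden variables}
\label{sec2}

\subsection{General framework}

A state $i=(x,a)$ consists of a visible variable $x$ and a hidden variable $a$. In this section, the number of states is finite.
The transition rates $w_{ij}(t)$ are piecewise continuous, have period $\tau$, and connect all states at each time $t$. We denote by $P_i(t)>0$ the periodic solution of
\begin{equation}
\dot P_i=-\sum_j J_{ij},\qquad J_{ij}\equiv\phi_{ij}-\phi_{ji},\qquad \phi_{ij}\equiv P_iw_{ij},
\end{equation}
and its marginal by $P_x\equiv\sum_aP_{x,a}$. The energy $E_i(t)=E_x(t)$ depends only on the visible variable. The rates obey generalized detailed balance,
\begin{equation}
\ln\frac{w_{ij}}{w_{ji}}=-\beta(t)[E_j(t)-E_i(t)]+F(t)d_{ij},
\label{eqgdb}
\end{equation}
where $F$ is the affinity responsible for the activity and $d_{ij}=-d_{ji}$. Boltzmann's constant is set to one.
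The inverse temperature equals $\beta_c$ during the cold part of the period and $\beta_h<\beta_c$ during the hot part.

As in \cite{liu26}, the passive heat released into the cold reservoir per period is
\begin{equation}
Q_c\equiv-\int_{\textrm{cold}}dt\sum_x\dot P_xE_x.
\end{equation}
The free energy supplied by the fuel during the same time is
\begin{equation}
A_c\equiv\beta_c^{-1}\int_{\textrm{cold}}dt\,F\sum_{i<j}J_{ij}d_{ij}.
\end{equation}
The quantities $Q_h$ and $A_h$ are the corresponding integrals over the hot part. The work done on the system by the changes of the energy is $W=Q_c+Q_h$.
The total heat received by the cold reservoir is $Q_c+A_c$, and we speak of real cooling if this sum is negative.

The rate of entropy production is $\sigma\equiv\sum_{i<j}J_{ij}\ln(\phi_{ij}/\phi_{ji})$. With Eq. \eqref{eqgdb} and the periodicity of the Shannon entropy,
the standard second law takes the form
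\begin{equation}
\int_0^\tau dt\,\sigma=\Sp+\Sa\ge0,
\label{eqstandard}
\end{equation}
where $\Sa\equiv\beta_cA_c+\beta_hA_h$ and
\begin{equation}
\Sp\equiv\beta_cQ_c+\beta_hQ_h=\int_0^\tau dt\sum_x\dot P_x\ln P_x^{eq}.
\label{eqpas}
\end{equation}
Here $P^{eq}_x\propto\textrm{e}^{-\beta E_x}$ is the Boltzmann distribution. A passive system has $F=0$ and therefore $\Sp\ge0$.

\subsection{Coarse-grained excess entropy}

Let $P_i^S(t)$ be the stationary distribution of the rates frozen at time $t$, and let $P_x^S(t)$ be its marginal.
The coarse-grained information theoretic term of \cite{datt22,liu26} is, after an integration by parts,
\begin{equation}
\hh\equiv\int_0^\tau dt\sum_x\dot P_x\ln\frac{P_x^S}{P_x^{eq}}.
\label{eqhh}
\end{equation}
The coarse-grained second law stated in these references is the claim that
\begin{equation}
\Scg\equiv\Sp+\hh=\int_0^\tau dt\sum_x\dot P_x\ln P_x^S
\label{eqcg}
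\end{equation}
cannot be negative. The analogous statement for the full state, $\int_0^\tau dt\sum_i\dot P_i\ln P_i^S\ge0$, is the Hatano--Sasa inequality and is not in question.

The claim is correct in two situations. If the conditional distribution $P^S_{a|x}$ does not depend on time, then $\int_0^\tau dt\sum_i\dot P_i\ln P^S_{a|x}=0$,
and $\Scg$ equals the full excess entropy. If the protocol consists of steps $l=1,2,\ldots$ that are long enough for $P_x$ to reach the stationary marginal $P_x^{S,l}$, then
\begin{equation}
\Scg=\sum_l\sum_xP_x^{S,l}\ln\frac{P_x^{S,l}}{P_x^{S,l+1}}\ge0.
\end{equation}
The analytical results of \cite{liu26} belong to the second situation.

The following argument shows how the claim can fail otherwise. For a protocol with two steps,
$\Scg=\sum_xh_x\ln(P_x^{S,1}/P_x^{S,2})$, where $h_x$ is the change of $P_x$ during the first step. Suppose that the two steps are tuned to have the same stationary marginal.
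A Markovian variable would then remain stationary. However, the relaxation of a hidden variable can displace $P_x$ for a while, as in the Kovacs effect \cite{kova63}.
Suppose that this happens, so that $h\neq0$, and that the second step can be perturbed to change $\ln P_x^{S,2}$ by $\delta\, h_x$ plus a constant, to first order in a small $\delta>0$.
Since $\sum_xh_x=0$, the result is $\Scg=-\delta\sum_xh_x^2+o(\delta)<0$.

Explicit examples with $\Scg<0$ are given in Secs. \ref{sec4} and \ref{sec5}. By Jensen's inequality, they also rule out a general integral fluctuation theorem for a
fluctuating quantity with average $\Scg$.

A valid law that involves only the visible variable is obtained with the effective rates \cite{espo12}
\begin{equation}
K_{xx'}(t)\equiv\frac{1}{P_x(t)}\sum_{a,a'}\phi_{x,a;x',a'}(t),\qquad x\neq x'.
\end{equation}
They can be measured by counting visible jumps while the machine is running. Let $\pi_x(t)$ be the stationary distribution of the rates $K_{xx'}(t)$, and let $\hh_K$ be
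given by Eq. \eqref{eqhh} with $\pi_x$ in place of $P_x^S$. The standard decomposition of the entropy production \cite{hata01,espo10}, applied to these rates, leads to
\begin{equation}
-\Sp\le\hh_K\le\Sa,
\label{eqK}
\end{equation}
as shown in \ref{app1}. The term $\hh_K$ reduces to $\hh$ if $P_{a|x}(t)=P^S_{a|x}(t)$ at all times.

\subsection{Second law for invisible activity}

The term $\hh$ vanishes if $P_x^S=P_x^{eq}$ throughout the period. We now introduce a much stronger condition.
We say that the activity is \emph{invisible} if, for the protocol frozen at any time, the stationary process $x(\cdot)$ has the same probability law as a
stationary Markov process whose rates fulfill detailed balance,
\begin{equation}
P_x^{eq}k_{xx'}=P_{x'}^{eq}k_{x'x}.
\label{eqdb}
\end{equation}
In this case, all waiting-time distributions and all multi-time correlations of $x$ are those of a passive system.

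Our main result is that any system with invisible activity obeys
\begin{equation}
\Sp+\frac12\Sa\ge0.
\label{eqhalf}
\end{equation}
This inequality holds for any period, any protocol, and any finite number of visible and hidden states. Compared with Eq. \eqref{eqstandard}, only half
of the contribution of the fuel is available to compensate for a negative $\Sp$.

The proof is given in \ref{app1}. It rests on two consequences of invisibility. First, the system cannot jump back and forth between two visible states more readily than its
passive counterpart, so a large visible current requires strongly irreversible jumps. Second, the system cannot stay in a visible state for longer than its passive counterpart,
so a hidden state that holds $x$ in place must decay, which also produces entropy. Together, these two constraints force $\sigma$ to be at least as large as the rate at which $P_x$ is pushed
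away from equilibrium.

\section{Performance of an active refrigerator}
\label{sec3}

The Carnot coefficient of performance is $\COPc\equiv\beta_h/(\beta_c-\beta_h)$. With the first law, we can write
\begin{equation}
-\Sp=\beta_h(-W)+(\beta_c-\beta_h)(-Q_c).
\end{equation}
The three phases of \cite{liu26} make up the region with $-Q_c>0$ and $\Sp<0$. For $W>0$ the system is a refrigerator with $-Q_c/W>\COPc$,
for $W=0$ it is a Maxwell's demon, and for $W<0$ it is in the hybrid phase. The measures of performance proposed there are
\begin{equation}
\COP\equiv\frac{-Q_c}{W+\beta_h^{-1}\hh},\qquad\xi\equiv\frac{-\Sp}{\hh}.
\label{eqCOP}
\end{equation}
The inequality $\Scg\ge0$ would imply that all three phases need $\hh>0$, that $\COP\le\COPc$, and that $\xi\le1$.
From Eq. \eqref{eqK}, these statements are true in general if $\hh$ is replaced by $\hh_K$.

To quantify the performance of a system with $\hh=0$, we use the fuel efficiency
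\begin{equation}
\eta\equiv\frac{\beta_h(-W)+(\beta_c-\beta_h)(-Q_c)}{\Sa}.
\end{equation}
It is positive in the three phases. The standard second law gives $\eta\le1$, while Eq. \eqref{eqhalf} gives $\eta\le1/2$ for invisible activity.
If $F=0$ during the cold part of the period, then $A_c=0$ and a positive $-Q_c$ means real cooling. In this case, the two bounds read
\begin{align}
-Q_c&\le\COPc\,(W+A_h) &&\text{in general},\label{eqregion1}\\
-Q_c&\le\COPc\,(W+A_h/2) &&\text{for invisible activity}.\label{eqregion2}
\end{align}
For instance, an invisible Maxwell's demon needs at least twice the fuel of a reversible one.

We show in Sec. \ref{sec5} that systems with $P_x^S=P_x^{eq}$ come arbitrarily close to equality in Eq. \eqref{eqregion1}, and that systems with
invisible activity come arbitrarily close to equality in Eq. \eqref{eqregion2}. Both statements hold in each of the three phases.

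\section{Results for the first model}
\label{sec4}

Our first model is the exactly solvable model of \cite{liu26}, now with steps of finite duration. A particle with unit mobility follows
\begin{equation}
\dot x=-\kappa x+a\beta^{-1}F+\zeta,
\label{eqlangevin}
\end{equation}
where $\zeta$ is a Gaussian noise with $\langle\zeta(t)\zeta(t')\rangle=2\beta^{-1}\delta(t-t')$ and the orientation $a=\pm1$ flips at rate $\gamma$.
In agreement with Eq. \eqref{eqgdb}, we reserve $F$ for the affinity; the force denoted by $F$ in \cite{liu26} is our $\beta^{-1}F$. Sums over $x$ become integrals.

The protocol has a cold step with parameters $(\kappa_1,F_1)$ and duration $\tau_c$, followed by a hot step with $(\kappa_2,F_2)$ and duration $\tau_h$.
We write $\Delta\kappa\equiv\kappa_2-\kappa_1$, and we denote the two equilibrium variances by $s_1\equiv(\beta_c\kappa_1)^{-1}$ and $s_2\equiv(\beta_h\kappa_2)^{-1}$.
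If $D$ is the increase of $\langle x^2\rangle$ during the cold step, then
\begin{equation}
-Q_c=\kappa_1D/2,\qquad W=\Delta\kappa D/2.
\label{eqQW1}
\end{equation}
The three phases correspond to $D>0$ and $s_1<s_2$. The expressions below are derived in \ref{app2}.

We start with a long passive cold step, $F_1=0$ and $\tau_c\to\infty$, and a short hot step with $F_2>0$. For $s_1>s_2$, the system is a refrigerator with
$D=2\kappa_2(s_1-s_2)\tau_h+O(\tau_h^2)$. To the same order,
\begin{equation}
\hh=-\frac{GD}{2},\qquad \Scg=\frac D2\left(\frac1{s_2}-\frac1{s_1}-G\right),
\label{eqshort}
\end{equation}
where $G$ is the average of $\partial_x^2\ln(P_x^S/P_x^{eq})$ for the hot step over a centered Gaussian of variance $s_1$. This number is strictly positive, also at $s_1=s_2$.
Hence, for every flipping rate, every $F_2>0$, and every pair of temperatures, $\Scg$ is negative if $s_1$ is slightly larger than $s_2$ and $\tau_h$ is small enough.

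The violation can be arbitrarily large. For $\tau_h\to0$, Eq. \eqref{eqCOP} becomes
\begin{equation}
\COP=\frac{\kappa_1}{\Delta\kappa-\beta_h^{-1}G}.
\end{equation}
In the limit $\gamma\to0$ considered in \cite{liu26}, $G$ grows continuously from zero to infinity with $F_2$. Therefore, $\COP$ takes every value above $\COPc$.

We now realize the three phases with $\hh=0$, keeping $\gamma\to0$. In this limit, $P_x^S/P_x^{eq}\propto\cosh(Fx)$. If the propulsion is reversed during the hot step,
$F_1=-F_2=F$, the dependence of this ratio on $x$ is the same in both steps. Thus $\hh=0$ for any durations. For $\tau_c\to\infty$ and
$\textrm{e}^{-\kappa_2\tau_h}=s_2/(s_1+s_2)$, we obtain
\begin{equation}
D=F^2s_1^2-(s_2-s_1)\left[1-\frac{s_2^2}{(s_1+s_2)^2}\right].
\label{eqD}
\end{equation}
For any stiffnesses and temperatures, $D$ is positive if $F$ is large enough. With $s_1<s_2$, the sign of $\Delta\kappa$ then selects the phase.
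As an example, we take the values $\kappa_1=\kappa_2=5$, $\beta_c=2$, $\beta_h=1$, and $\beta_c^{-1}F_1=5$ used in \cite{liu26}. They give a Maxwell's demon with
\begin{equation}
-Q_c=\frac{85}{36},\qquad W=0,\qquad\hh=0,\qquad\Scg=-\frac{85}{36}.
\end{equation}
All these quantities are continuous at $\gamma=0$, so the violation persists for small $\gamma>0$.

The reversal is not needed if the protocol has more steps. Consider the cycle of \cite{liu26}, with two long steps and $F_2=0$. It has $D=F_1^2s_1^2+s_1-s_2$, and
for large $F_1>0$ it covers the three phases as $\kappa_2$ varies in an interval around $\kappa_1$. After its hot step, we insert a long passive cold step with stiffness $\kappa_1$,
which does not change $Q_c$ and $W$. Let $\hh_0>0$ be an upper bound on $\hh$ for the resulting cycles.
After this new step, we insert repetitions of the cycle of Eq. \eqref{eqshort} until they contribute between $-2\hh_0$ and $-3\hh_0$ to $\hh$.
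By Eqs. \eqref{eqQW1} and \eqref{eqshort}, they change $Q_c$ and $W$ only by $O(\hh_0/G)$. For large $G$, we obtain all three phases with $\hh<0$ and $F(t)\ge0$.

The three phases of the two-step protocol have a limitation, which also applies to the results for this model in \cite{liu26}. For any $\gamma$ and any protocol,
\begin{equation}
Q_c+A_c\ge Q_c\big|_{F=0},
\label{eqnogo}
\end{equation}
where the right-hand side refers to a passive particle with the same $\kappa(t)$ and $\beta(t)$. For two steps with $s_1<s_2$, this right-hand side is positive.
Hence, once the fuel is taken into account, the cold reservoir is heated in all three phases. Our second model removes this limitation.

\section{Results for the second model}
\label{sec5}

The second model is a run-and-tumble particle on two sites $x=0,1$, with energies $0$ and $E$. The orientation $a=\pm$ flips with equal rates in both directions, and flips
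consume no fuel. The hopping rates fulfill
\begin{equation}
\ln\frac{w_{1,a;0,a}}{w_{0,a;1,a}}=\beta E+Fd_a.
\label{eqgdb2}
\end{equation}
We always set $F=0$ when the temperature is cold, so that all cooling in this section is real. For an energy $E_1$ in a cold step and $E_2$ in a hot step, the
equilibrium probabilities of site $1$ are $p_c\equiv(1+\textrm{e}^{\beta_cE_1})^{-1}$ and $p_h\equiv(1+\textrm{e}^{\beta_hE_2})^{-1}$.
We consider two choices of rates. Details are given in \ref{app3}.

\subsection{Ideal performance with $\hh=0$}

For the first choice,
\begin{equation}
w_{0,a;1,a}=\nu_ap_a,\qquad w_{1,a;0,a}=\nu_a(1-p_a),\qquad p_a\equiv(1+\textrm{e}^{\beta E+Fd_a})^{-1},
\end{equation}
with $\nu_+=1$, $\nu_-=\epsilon$, and flipping rate $\epsilon^2$. The protocol has a cold step with energy $E_1$ and duration $\tau_c$, and a hot step with energy $E_2$, affinity $F$, and duration $\tau_h$.
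In the following, $p_\pm$ refers to the hot step. We set $d_+=1$ and fix $d_-$ through
\begin{equation}
p_-=p_h+\frac{1+2\epsilon}{1+2\epsilon^2}(p_h-p_+).
\label{eqadapt}
\end{equation}
With this choice, the effects of the two orientations cancel in the stationary state. We have $P_x^S=P_x^{eq}$ in both steps, and $\hh=0$ holds exactly for $\epsilon>0$.
The system responds quickly to the affinity and then slowly returns to the Boltzmann distribution, similar to perfect adaptation in biochemical networks \cite{bark97}.

For $\epsilon\to0$ at fixed period, the slow orientation has no time to respond, and
\begin{equation}
-Q_c=nE_1,\qquad W=n(E_2-E_1),\qquad A_h=n\beta_h^{-1}F,
\label{eqotto}
\end{equation}
where
\begin{equation}
n=\frac{p_c-p_+}{2}\,\frac{(1-\textrm{e}^{-\tau_c})(1-\textrm{e}^{-\tau_h})}{1-\textrm{e}^{-\tau}}.
\label{eqn}
\end{equation}

Consider any three numbers $Q^*>0$, $W^*$, and $A^*$ with $Q^*<\COPc(W^*+A^*)$. We set
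\begin{equation}
E_1=bQ^*,\qquad E_2=b(Q^*+W^*),\qquad F=b\beta_hA^*.
\end{equation}
For small $b>0$, both $p_h$ and $p_+$ are close to $1/2$, so Eq. \eqref{eqadapt} gives an admissible $p_-\in(0,1)$. The assumed inequality is equivalent to $\beta_hE_2+F>\beta_cE_1$, that is, to $n>0$.
Hence, $(-Q_c,W,A_h)$ is a positive multiple of $(Q^*,W^*,A^*)$.

Systems with $\hh=0$ thus approach every ratio of cooling, work, and fuel allowed by Eq. \eqref{eqregion1}. In particular, $\eta$ can be arbitrarily close to one in each of the three phases.
In this limit, both inequalities in Eq. \eqref{eqK} become tight.

\subsection{Optimal performance with invisible activity}

For the second choice, we set $d_\pm=\pm1$, so that the orientation $+$ points to site $0$ and the orientation $-$ points to site $1$. We call the particle \emph{blocked} if it is at the
site its orientation points to, and \emph{free} otherwise. In terms of the passive rates $k_0=\textrm{e}^{-\beta E}$ and $k_1=1$, and with $r\equiv\textrm{e}^{F/2}$, the rates at site $x$ are
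\begin{equation}
\begin{cases}
k_xr&\text{for a hop of a free particle},\\
k_x/r&\text{for a hop of a blocked particle},\\
k_x&\text{for a flip}.
\end{cases}
\label{eqinvisible}
\end{equation}
They fulfill Eq. \eqref{eqgdb2}. For every $F$, the stationary process $x(\cdot)$ is exactly the Markov process with rates $k_0$ and $k_1$. The activity is invisible.

The protocol has two parts. The first consists of $M\ge1$ passive cycles, each made of a long cold step with energy $E_1$ and a long hot step with energy $E_2$, where $0<\beta_cE_1<\beta_hE_2$.
Long steps are understood in the limit of complete relaxation; they consume no fuel. The second part takes place at the hot temperature. It starts with a pulse of duration $1/L$, where $L>1$, during which
the energy is $E_0\ge E_2$ and
\begin{equation}
F=2\beta_hE_0+4\ln L.
\label{eqpulse}
\end{equation}
It ends with a long passive step with energy $E_2$.

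Let $q$ be the probability of site $1$ at the end of the pulse, and let $N$ be the average net number of hops along the orientation during the pulse. The work extracted in the second part
is $W_p\equiv(q-p_h)(E_0-E_2)$. For the whole period,
\begin{align}
-Q_c&=M(p_c-p_h)E_1>0,\label{eqQ3}\\
W&=M(p_c-p_h)(E_2-E_1)-W_p,\label{eqW3}\\
A_h&=N(2E_0+4\beta_h^{-1}\ln L).\label{eqA3}
\end{align}
Before the pulse, the particle is free with probability $1/2$. For large $L$, a free particle hops once and a blocked particle stays where it is. More precisely,
\begin{equation}
q=\frac12+O(1/L),\qquad N=\frac12+O(1/L),
\label{eqqN}
\end{equation}
uniformly in the energies.

For large $L$, the work $W_p$ varies continuously from zero to infinity as $E_0$ increases from $E_2$, while $Q_c$ does not change. Already for $M=1$, the system
passes through all three phases, for any pair of temperatures. Consequently, the coarse-grained second law cannot be repaired by using more detailed statistics of $x$ at a frozen protocol.
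Any term that vanishes when these statistics are passive vanishes for this model, although $\Sp<0$.

The same protocol shows that Eq. \eqref{eqhalf} is tight. We fix any ratio $\rho\equiv W/(-Q_c)<1/\COPc$, whose sign selects the phase. For given $M$, this ratio is obtained by choosing $E_0$ such that
\begin{equation}
W_p=M(p_c-p_h)[E_2-(1+\rho)E_1].
\end{equation}
From Eqs. \eqref{eqQ3} and \eqref{eqW3}, the fuel efficiency is then
\begin{equation}
\eta=\frac{W_p}{A_h}\left(1-\frac{E_2-\beta_cE_1/\beta_h}{E_2-(1+\rho)E_1}\right).
\end{equation}
For $M\to\infty$, we have $E_0\to\infty$, and Eqs. \eqref{eqA3} and \eqref{eqqN} give $W_p/A_h=1/2-p_h+O(1/L)$. This factor is arbitrarily close to $1/2$ for large $E_2$ and $L$.
Since $1+\rho<\beta_c/\beta_h$, the second factor is arbitrarily close to one if $E_1$ is slightly below $\beta_hE_2/\beta_c$. Together with Eq. \eqref{eqhalf}, we conclude that
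\begin{equation}
\sup\eta=\frac12
\end{equation}
for invisible activity, at every pair of temperatures and every ratio $\rho<1/\COPc$.

The origin of the factor $1/2$ can be seen in Eq. \eqref{eqinvisible}. The affinity accelerates a hop only by the factor $\textrm{e}^{F/2}$. To lift the particle to site $1$ faster than
it can flip and fall back, one needs $\textrm{e}^{F/2-\beta_hE_0}\gg1$. Raising its energy by $E_0$ therefore costs about $2E_0$ of fuel.

\section{Conclusion}
\label{sec6}

We have shown that the three phases of cyclic active refrigerators do not require a shift of the visible stationary distribution. The coarse-grained second law, and the bounds
on $\COP$ and $\xi$ that follow from it, hold if the system relaxes completely between changes of the protocol. In finite time they can be violated by an arbitrarily large amount, even by a run-and-tumble particle
in a harmonic trap. They are restored if the information theoretic term is calculated from the effective rates of the running machine.

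We have also determined how much a passive appearance restricts the performance. If only the stationary distribution of the visible variable looks passive, the fuel efficiency can approach one.
If the visible trajectories are those of a passive Markov process, the optimal fuel efficiency is exactly $1/2$. In both cases, all three phases occur with real cooling of the cold reservoir.

For experiments, our results mean that a Boltzmann distribution, or even equilibrium trajectories, at each fixed value of the control parameters
does not certify that a cyclic machine obeys the Clausius inequality. The activity may show up only in the transient that follows a change of these parameters.

Our optimal machines have tailored rates and reach the bounds asymptotically, and our proof of Eq. \eqref{eqhalf} assumes a finite number of states. It would be interesting to extend it to
diffusive systems and to find how the optimal efficiency grows from $1/2$ to one as the visible trajectories are allowed to deviate from equilibrium.
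Whether a colloid in a bacterial bath violates the coarse-grained second law under realistic conditions also remains open.

\appendix

\section{Proof of the second laws}
\label{app1}

\subsection{Invisible activity}

We fix a time $t$ and write $i\in x$ if the visible part of $i$ is $x$. We define
\begin{equation}
\theta_{xx'}\equiv\ln\frac{P_xP_{x'}^{eq}}{P_{x'}P_x^{eq}},\qquad
\sigma_{\textrm{pas}}\equiv-\sum_x\dot P_x\ln\frac{P_x}{P_x^{eq}}=\sum_{x<x'}\,\sum_{i\in x,j\in x'}J_{ij}\theta_{xx'}.
\end{equation}
From Eq. \eqref{eqpas} and periodicity, $\int_0^\tau dt\,\sigma_{\textrm{pas}}=\Sp$. We prove that
\begin{equation}
\sigma+\sigma_{\textrm{pas}}\ge0
\label{eqlocal}
\end{equation}
for any positive distribution $P_i$. Integration over a period, together with Eq. \eqref{eqstandard}, then gives $2\Sp+\Sa\ge0$, which is Eq. \eqref{eqhalf}.

We need one fact about matrices, which is an elementary case of the Donsker--Varadhan variational principle \cite{dons75}. Let $T$ have nonnegative off-diagonal entries,
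and let $\lambda(T)$ be its Perron eigenvalue, i.e., its real eigenvalue with the largest real part. For any nonnegative vector with $\sum_i\psi_i^2=1$,
\begin{equation}
\lambda(T)\ge\sum_iT_{ii}\psi_i^2+2\sum_{i<j}\sqrt{T_{ij}T_{ji}}\,\psi_i\psi_j.
\label{eqperron}
\end{equation}
Indeed, if all off-diagonal entries are positive, $T$ has a positive eigenvector $u$ with eigenvalue $\lambda(T)$, and $\lambda(T)=\sum_{i,j}\psi_i^2T_{ij}u_j/u_i$.
The inequality between arithmetic and geometric means, applied to the terms $ij$ and $ji$, gives Eq. \eqref{eqperron}. The general case follows by continuity.

\emph{Dwell times.} Let $T^x$ be the matrix on the states $i\in x$ with off-diagonal entries $w_{ij}$ and diagonal entries $-\sum_jw_{ij}$, where the sum is over all $j\neq i$.
With the frozen protocol, consider the stationary probability that the visible variable equals $x$ throughout an interval of length $s$. Invisibility means that this probability is
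\begin{equation}
\sum_{i,j\in x}P_i^S\big(\textrm{e}^{sT^x}\big)_{ij}=P_x^{eq}\textrm{e}^{-k_xs},\qquad k_x\equiv\sum_{x'\neq x}k_{xx'}.
\end{equation}
All $P_i^S$ are positive and all entries of $\textrm{e}^{sT^x}$ are nonnegative. The left-hand side is thus a norm of $\textrm{e}^{sT^x}$, and its exponential growth rate is $\lambda(T^x)$.
Hence, $\lambda(T^x)=-k_x$. We apply Eq. \eqref{eqperron} with $\psi_i^2=P_i/P_x$, multiply by $P_x$, and sum over $x$. The result is
\begin{equation}
\Phi+H\ge\sum_xP_xk_x,
\label{eqdwell}
\end{equation}
where
\begin{equation}
\Phi\equiv\sum_{x<x'}\,\sum_{i\in x,j\in x'}(\phi_{ij}+\phi_{ji}),\qquad
H\equiv\sum_x\,\sum_{i<j;\ i,j\in x}\left(\sqrt{\phi_{ij}}-\sqrt{\phi_{ji}}\right)^2.
\end{equation}

\emph{Fast alternations.} For $x\neq x'$, let $B$ be the matrix of the rates from states in $x$ to states in $x'$, and let $C$ be the matrix of the rates from $x'$ to $x$.
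Consider the stationary probability that, in a short time $s$, the visible trajectory starts at $x$ and makes exactly $2m$ jumps, all between $x$ and $x'$.
To leading order it is proportional to $s^{2m}/(2m)!$, since any hidden jump costs a further factor $s$. By invisibility, the coefficient is
\begin{equation}
\sum_{i,j\in x}P_i^S\big[(BC)^m\big]_{ij}=P_x^{eq}(k_{xx'}k_{x'x})^m.
\end{equation}
Taking the $m$-th root and letting $m\to\infty$, we find that the spectral radius of $BC$ is $k_{xx'}k_{x'x}$. The matrix
\begin{equation}
T=\begin{pmatrix}0&B\\C&0\end{pmatrix}
\end{equation}
has a square with diagonal blocks $BC$ and $CB$, so that $\lambda(T)=\sqrt{k_{xx'}k_{x'x}}$. We apply Eq. \eqref{eqperron} with $\psi_i^2=P_i/(2P_x)$ for $i\in x$
and $\psi_j^2=P_j/(2P_{x'})$ for $j\in x'$, which gives
\begin{equation}
\sum_{i\in x,j\in x'}\sqrt{\phi_{ij}\phi_{ji}}\le\sqrt{P_xk_{xx'}P_{x'}k_{x'x}}.
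\label{eqtraffic}
\end{equation}

\emph{Combination of the two constraints.} Detailed balance in Eq. \eqref{eqdb} implies
\begin{equation}
P_xk_{xx'}+P_{x'}k_{x'x}=2\sqrt{P_xk_{xx'}P_{x'}k_{x'x}}\cosh(\theta_{xx'}/2).
\end{equation}
With Eq. \eqref{eqtraffic}, we obtain
\begin{equation}
\sum_xP_xk_x\ge\sum_{x<x'}\,\sum_{i\in x,j\in x'}2\sqrt{\phi_{ij}\phi_{ji}}\cosh(\theta_{xx'}/2).
\label{eqcosh}
\end{equation}
For each connected pair, let $\alpha_{ij}\equiv\ln(\phi_{ij}/\phi_{ji})$. The function $\cosh$ is even and lies above its tangent at $\alpha_{ij}/2$. Evaluating the tangent at $-\theta_{xx'}/2$ gives
\begin{equation}
\cosh(\theta_{xx'}/2)\ge\cosh(\alpha_{ij}/2)-\frac12(\theta_{xx'}+\alpha_{ij})\sinh(\alpha_{ij}/2).
\end{equation}
After multiplication by $2\sqrt{\phi_{ij}\phi_{ji}}$, the right-hand side becomes $\phi_{ij}+\phi_{ji}-J_{ij}(\theta_{xx'}+\alpha_{ij})/2$. Hence, Eq. \eqref{eqcosh} leads to
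\begin{equation}
\sum_xP_xk_x\ge\Phi-\frac12(\sigma_{\textrm{pas}}+\sigma_{\textrm{vis}}),
\end{equation}
where $\sigma_{\textrm{vis}}$ is the contribution to $\sigma$ from transitions that change $x$. Comparison with Eq. \eqref{eqdwell} yields
\begin{equation}
\sigma_{\textrm{pas}}+\sigma_{\textrm{vis}}+2H\ge0.
\end{equation}
Finally, the elementary inequality $(y-z)\ln(y/z)\ge4(\sqrt y-\sqrt z)^2$ shows that the remaining transitions contribute $\sigma-\sigma_{\textrm{vis}}\ge4H\ge2H$. This proves Eq. \eqref{eqlocal}.

\subsection{Effective rates}

The marginal obeys $\dot P_x=\sum_{x'}(P_{x'}K_{x'x}-P_xK_{xx'})$. Using periodicity, we find $\Sp+\hh_K=\int_0^\tau dt\,\sigma_K$, where
\begin{equation}
\sigma_K\equiv\sum_x\dot P_x\ln\frac{\pi_x}{P_x}=\sum_{x\neq x'}P_xK_{xx'}\ln\frac{P_x\pi_{x'}}{P_{x'}\pi_x}.
\end{equation}
The inequality $\ln y\ge1-1/y$ and the stationarity of $\pi$ give
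\begin{equation}
\sigma_K\ge\sum_{x\neq x'}\left(P_xK_{xx'}-\frac{P_{x'}}{\pi_{x'}}\pi_xK_{xx'}\right)=0.
\end{equation}
The log-sum inequality gives $\sigma\ge\sum_{x\neq x'}P_xK_{xx'}\ln[P_xK_{xx'}/(P_{x'}K_{x'x})]$. In the same way as above,
\begin{equation}
\sigma-\sigma_K\ge\sum_{x\neq x'}P_xK_{xx'}\ln\frac{\pi_xK_{xx'}}{\pi_{x'}K_{x'x}}\ge\sum_{x\neq x'}\left(P_xK_{xx'}-\frac{P_x}{\pi_x}\pi_{x'}K_{x'x}\right)=0.
\end{equation}
Integration of $0\le\sigma_K\le\sigma$ over a period leads to Eq. \eqref{eqK}.

\section{Calculations for the first model}
\label{app2}

Since Eq. \eqref{eqlangevin} is linear, we can write $x=X+Y$ with
\begin{equation}
\dot X=-\kappa X+\zeta,\qquad\dot Y=-\kappa Y+a\beta^{-1}F.
\end{equation}
The variable $X$ is independent of $(Y,a)$. It is a centered Gaussian whose variance follows $\dot v=-2\kappa v+2\beta^{-1}$. The variable $Y$ is bounded and has a symmetric distribution.

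For a frozen protocol, $v=(\beta\kappa)^{-1}$ and $Y=Fz/(\beta\kappa)$, where $z\equiv\kappa\int_0^\infty ds\,\textrm{e}^{-\kappa s}a(t-s)$ is a non-degenerate random variable in $[-1,1]$.
Averaging the shifted Gaussian over $z$, we obtain
\begin{equation}
g(x)\equiv\ln\frac{P_x^S}{P_x^{eq}}=\ln\left\langle\exp\left(Fxz-\frac{F^2z^2}{2\beta\kappa}\right)\right\rangle_z.
\label{eqg}
\end{equation}
The derivatives of $g$ are cumulants of $Fz$ in the distribution tilted by the exponential in this equation. They are bounded uniformly in $x$ and $\gamma$.
In particular, $g''$ is a variance, which is strictly positive for $F\neq0$. Each step of the protocol contributes to $\hh$ the change of $\langle g(x)\rangle$ during that step.

For $\gamma\to0$, $z$ converges in probability to $a(t)$. Thus $g(x)\to\ln\cosh(Fx)-F^2/(2\beta\kappa)$ and $g''(x)\to F^2/\cosh^2(Fx)$.
Likewise, $Y(t)$ converges to $a(t)m(t)$, where $\dot m=-\kappa m+\beta^{-1}F$. We have $|g(x)|\le|Fx|+F^2/(2\beta\kappa)$ and $|g'(x)|\le|F|$,
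so dominated convergence shows that $D$, $\hh$, and $G$ are continuous at $\gamma=0$.

To derive Eq. \eqref{eqshort}, we note that $g=0$ during the passive cold step, at the end of which $v=s_1$ and $Y=0$. At the end of the short hot step,
$v=s_1-2\kappa_2(s_1-s_2)\tau_h+O(\tau_h^2)$ and $|Y|\le\beta_h^{-1}F_2\tau_h$. Since $Y$ has zero mean and is independent of $X$, it contributes only $O(\tau_h^2)$ to $\langle x^2\rangle$ and to $\langle g(x)\rangle$.
The Gaussian identity $\partial_v\langle g(X)\rangle=\langle g''(X)\rangle/2$ then gives $\hh=-GD/2+O(\tau_h^2)$. Adding $\Sp=(\beta_h\kappa_2-\beta_c\kappa_1)D/2$, we obtain $\Scg$.
For $\gamma\to0$,
\begin{equation}
G=\frac{F_2}{\sqrt{2\pi s_1}}\int_{-\infty}^\infty dy\,\frac{\exp[-y^2/(2s_1F_2^2)]}{\cosh^2y},
\end{equation}
which increases from zero to infinity with $F_2$.

To derive Eq. \eqref{eqD}, we use $\langle x^2\rangle=m^2+v$. At the end of the long cold step, $m=Fs_1$ and $v=s_1$. At the end of the hot step,
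\begin{equation}
m=-Fs_2+F(s_1+s_2)\textrm{e}^{-\kappa_2\tau_h},\qquad v=s_2+(s_1-s_2)\textrm{e}^{-2\kappa_2\tau_h}.
\end{equation}
The duration chosen in the main text makes $m=0$, and Eq. \eqref{eqD} follows.

For Eq. \eqref{eqnogo}, we add the rate of passive heat, $-\kappa\dot v/2-\kappa\langle Y\dot Y\rangle$, and the power of the active force, $\beta^{-1}F\langle a\dot x\rangle=\beta^{-1}F\langle a\dot Y\rangle$.
With the equation for $Y$, we obtain
\begin{equation}
Q_c+A_c=\int_{\textrm{cold}}dt\left(-\frac{\kappa\dot v}{2}+\langle\dot Y^2\rangle\right).
\end{equation}
The first term is the heat of the passive particle and the second is nonnegative. For two steps with $s_1<s_2$, the periodic $v$ stays between $s_1$ and $s_2$ and decreases during the cold step,
so the first term is positive. A similar superposition argument for steady states is used in \cite{bao26}.

\section{Calculations for the second model}
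\label{app3}

\subsection{First choice of rates}

Each orientation has probability $1/2$ at all times. The conditional probabilities $y_a$ of site $1$ obey
\begin{equation}
\dot y_a=-\nu_a(y_a-p_a)-\epsilon^2(y_a-y_{-a}),
\label{eqy}
\end{equation}
where both $p_a$ are replaced by $p_c$ during the cold step. The stationary solution for the hot step is $y_+=p_+-\epsilon^2\Delta$ and $y_-=p_-+\epsilon\Delta$,
with $\Delta=(p_+-p_-)/(1+\epsilon+\epsilon^2)$. Therefore,
\begin{equation}
P_1^S=\frac{(1+2\epsilon)p_++(1+2\epsilon^2)p_-}{2(1+\epsilon+\epsilon^2)},
\end{equation}
which equals $p_h$ if Eq. \eqref{eqadapt} holds. For the cold step, $P_1^S=p_c$.

At fixed period, the average number of hops with orientation $-$ is $O(\epsilon)$, the average number of flips is $O(\epsilon^2)$, and $Fd_-$ has a finite limit as $\epsilon\to0$.
These transitions thus contribute $O(\epsilon)$ to heat, work, and fuel. For $\epsilon\to0$, $y_+$ relaxes with unit rate towards $p_c$ and $p_+$ in turn.
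Its periodic solution increases by $2n$ during the cold step, with $n$ given by Eq. \eqref{eqn}. Hence, there are $n$ net upward hops in the cold step and $n$ net downward hops in the hot step,
which leads to Eq. \eqref{eqotto}.

\subsection{Second choice of rates}

Let $\Lambda_x$ be the distribution in which the particle is at site $x$, blocked with probability $r/(1+r)$ and free with probability $1/(1+r)$.
From Eq. \eqref{eqinvisible}, the probability flows in this distribution, in units of $k_x/(1+r)$, are $r$ for hops of a free particle, $1$ for hops of a blocked particle, and a net flow
$r-1$ from blocked to free due to flips. At site $x$, the blocked state loses $1+(r-1)=r$ and the free state loses $r-(r-1)=1$.
A hop turns a free particle into a blocked one and vice versa. At the other site, the blocked state therefore gains $r$ and the free state gains $1$.
In terms of the generator $\mathcal{L}$ of the master equation,
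\begin{equation}
\mathcal{L}\Lambda_x=k_x(\Lambda_{1-x}-\Lambda_x).
\label{eqintertwine}
\end{equation}

This is the intertwining condition of Rogers and Pitman \cite{roge81}, and we recall why it implies invisibility. By Eq. \eqref{eqintertwine}, a mixture of $\Lambda_0$ and $\Lambda_1$ remains such a
mixture, with weights that follow the passive master equation. In particular, the stationary distribution is $\sum_xP_x^{eq}\Lambda_x$. Conditioning any such mixture on the observation of $x$
gives $\Lambda_x$. By induction on the number of observations, the joint distribution of $x$ at any set of times is that of the passive Markov process.

It remains to justify Eq. \eqref{eqqN}. The pulse starts from equilibrium, in which the orientation is uniform and independent of $x$.
From Eq. \eqref{eqpulse}, $r=L^2\textrm{e}^{\beta_hE_0}$, so a free particle hops with a rate of at least $L^2$ at both sites. Flips and hops of a blocked particle have a combined rate of at most $2$.
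Their total number $R$ during the pulse thus fulfills $\langle R\rangle\le2/L$. The probability that an initially free particle makes no transition is at most $\textrm{e}^{-L}$.

Outside an event of probability at most $\textrm{e}^{-L}+2/L$, an initially free particle hops exactly once and an initially blocked particle does not move. The particle then ends at the site its initial orientation points to,
which gives $|q-1/2|\le\textrm{e}^{-L}+2/L$. Furthermore, each hop along the orientation requires that the particle is free, either from the start or due to one of the $R$ transitions, and there are at most $R$ hops against the orientation.
Hence,
\begin{equation}
\frac12-\textrm{e}^{-L}-\frac4L\le N\le\frac12+\frac2L.
\end{equation}

\end{document}
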